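\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Vanishing Seiberg-Witten invariants over totally real fields]{Hyperbolic four-manifolds with vanishing Seiberg-Witten invariants over every totally real field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every totally real number field other than $\Q$ is the trace field of a closed quasi-arithmetic hyperbolic $4$-manifold with vanishing Seiberg-Witten invariants. Moreover, every closed arithmetic hyperbolic $4$-manifold has a finite cover which, cut along one hypersurface, embeds isometrically in a closed hyperbolic manifold with vanishing invariants. The proofs use a hyperbolic $L$-space whose fundamental group deforms in $\Hy^4$ along a curve rational over $\Q$.
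\end{abstract}

\maketitle

\section{Introduction}

LeBrun \cite{LeB} conjectured that closed hyperbolic $4$-manifolds have vanishing Seiberg-Witten invariants. Agol and Lin \cite{AL} found arithmetic examples for which this holds, by realizing an arithmetic $L$-space as a totally geodesic hypersurface. Explicit examples were then given by Battista, Ferrari and Santoro \cite{BFS}, and Lin and Martelli \cite{LM1} proved vanishing for the Davis manifold. Zhang \cite{Zha} obtained $v^{cv}$ commensurability classes of examples of volume at most $v$. (For work in the direction of a counterexample, see \cite{LM2}.) All these examples are arithmetic over $\Q(\sqrt5)$, or are glued from arithmetic pieces over that field. Here we reach every field over which a closed arithmetic hyperbolic $4$-manifold can be defined.

\begin{theorem}\label{main}
Let $k\subset\R$ be a totally real number field, $k\neq\Q$. There are infinitely many pairwise incommensurable closed orientable quasi-arithmetic hyperbolic $4$-manifolds with trace field $k$ whose Seiberg-Witten invariants vanish for both orientations. For $k=\Q(\sqrt{13})$ they can be chosen arithmetic.
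\end{theorem}

As in \cite{AL}, vanishing refers to all spin$^c$ structures and all cohomology classes of the configuration space, including those coming from $H_1$. The trace field is the adjoint one, and quasi-arithmeticity is recalled in Section \ref{closing}. Our second result applies to every arithmetic commensurability class.

\begin{theorem}\label{graft}
Let $M$ be a closed oriented arithmetic hyperbolic $4$-manifold, and let $\varepsilon>0$. There are a finite cover $M'$ of $M$, a connected non-separating totally geodesic hypersurface $Z\subset M'$, and a closed hyperbolic $4$-manifold $X$ with vanishing Seiberg-Witten invariants for both orientations, such that $M'\setminus Z$ embeds isometrically in $X$ and $\vol(M')\geq(1-\varepsilon)\vol(X)$.
\end{theorem}

We keep the vanishing criterion of \cite{AL}, but give up total geodesy, since by Mostow rigidity a totally geodesic $L$-space is tied to one number field. We prove that a certain cover $Y$ of a Lambert cube is an $L$-space. The reflection group of the cube has an explicit one-parameter family of quasi-Fuchsian deformations in $\Hy^4$, and weak approximation provides admissible parameters in every $k$. We then enlarge the deformed group to a cocompact lattice.

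The statement one would like is that every commensurability class of closed arithmetic hyperbolic $4$-manifolds contains a manifold with vanishing invariants. We do not prove this: apart from those over $\Q(\sqrt{13})$, the manifolds we construct for Theorem \ref{main} are not arithmetic. Section \ref{conclusion} contains a weaker vanishing result for arithmetic manifolds over infinitely many fields.

\section{A vanishing criterion}

We call a rational homology sphere $Y$ an \emph{$L$-space} if equality holds in the general inequality $\dim\HF(Y;\Z/2)\geq|H_1(Y;\Z)|$. This class contains the lens spaces and is closed under connected sum and orientation reversal \cite{OS1}. By the isomorphism between Heegaard and monopole Floer homology \cite{KLT}, the reduced monopole Floer homology of an $L$-space vanishes over $\Q$. The gluing theory of \cite{KM} then gives the following.

\begin{prop}[{\cite[Proposition 2.2 and Remark 2.4]{AL}}]\label{criterion}
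If a closed oriented $4$-manifold is separated by an $L$-space into two pieces with $b_2^+\geq1$, then all its Seiberg-Witten invariants vanish.
\end{prop}

We use it through a variant of \cite[Corollary 2.5]{AL}.

\begin{cor}\label{cross}
Let $X_1,X_2$ be closed oriented hyperbolic $4$-manifolds, each containing a non-separating smooth copy of an $L$-space $Y$. Suppose that an orientation-preserving isometry identifies neighborhoods of the two copies and matches the copies. Cut both manifolds along $Y$ and glue each to the other. The resulting closed hyperbolic manifold has vanishing Seiberg-Witten invariants for both orientations.
\end{cor}

\begin{proof}
A closed hyperbolic $4$-manifold has signature zero and positive Euler characteristic, so $1-b_1(X_i)+b_2^\pm(X_i)>0$. Since $b_1(X_i)\geq1$, we get $b_2^\pm(X_i)\geq1$. As $b_1(Y)=0$, the manifold $U_i$ obtained by cutting $X_i$ along $Y$ also has $b_2^\pm\geq1$. Remove from $U_1$ a neighborhood of an arc joining its two boundary components, and add it to $U_2$. The new pieces still have $b_2^\pm\geq1$, and they meet along the $L$-space $Y\#\overline Y$.
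\end{proof}

When $X_1=X_2$, this construction gives a double cover.

\section{A family of $L$-spaces}\label{lspaces}

Let $F$ be an oriented torus with three open discs removed. Let $\alpha,\beta\subset F$ be oriented simple closed curves meeting transversely in $n\geq1$ points, all of the same sign. The \emph{block} $H(\alpha,\beta)$, of \emph{weight} $n$, is obtained from $F\times[0,1]$ by attaching $2$-handles along $\alpha\times\{0\}$ and $\beta\times\{1\}$. Its boundary consists of a bottom pair of pants, a top pair of pants, and three vertical annuli. If $n=1$ the handles cancel, and the block is the product of a pair of pants and an interval.

\begin{definition}
Arrange finitely many blocks in a cycle, and glue the top of each to the bottom of the next, respecting orientations, so that the vertical annuli form a single torus. Call the result $E$, and let $\lambda$ be the slope on $\partial E$ of the boundary circles of the pants. A \emph{necklace} is a Dehn filling of $E$ along a slope $\mu$ at distance one from $\lambda$. Its \emph{weight} is the product of the weights of the blocks.
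\end{definition}

The next proof is an induction on exact triangles, in the manner of \cite{OS2} and \cite{Ago2}.

\begin{prop}\label{necklace}
A necklace $Y$ of weight $m$ is an $L$-space, and $|H_1(Y;\Z)|=9m$.
\end{prop}

\begin{proof}
Filling $E$ along $\lambda$ turns a block of weight $n$ into a twice-punctured lens space of order $n$. It therefore produces a connected sum $Y_0$ of $S^1\times S^2$ and lens spaces, with $H_1(Y_0)=\Z\oplus A$ and $|A|=m$. The core $K$ of this filling meets a non-separating sphere three times with the same sign. By the exact sequence
\[
H_2(Y_0)\xrightarrow{\ \cdot K\ }\Z\longrightarrow H_1(E)\longrightarrow H_1(Y_0)\longrightarrow0,
\]
$\lambda$ generates a subgroup of order $3$ in $H_1(E)$, with quotient $H_1(Y_0)$. The class $\mu$ maps to $\pm[K]$, which has infinite order and generates a subgroup of index $3m$. Hence $|H_1(Y)|=9m$.

Suppose $m=1$. Then $E$ fibers over the circle with fiber a pair of pants. The monodromy permutes the boundary circles cyclically, so it is isotopic to a rotation of order $3$. Thus $E$ is Seifert fibered over a disc with two singular fibers of order $3$. Let $h$ be the regular fiber. If $\mu$ is the slope of $h$, then $Y$ is a connected sum of two lens spaces.

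Otherwise $Y$ is Seifert fibered. By \cite{BGW}, a closed Seifert fibered manifold is an $L$-space if and only if its fundamental group is not left-orderable. So suppose $\pi_1(Y)$ has a left order. In this group $h$ is central and $h=\lambda^j$ for some $j\neq0$. All conjugates of $\lambda$ are $j$th roots of $h$, so they have the same sign. The pair of pants shows that a product of three of them is trivial. Hence $\lambda=h=1$, and $\pi_1(Y)$ is a torsion-free quotient of $\Z/3*\Z/3$. It is then trivial, contradicting $|H_1(Y)|=9$.

Now suppose that some block $H(\alpha,\beta)$ has weight $n\geq2$. Choose an arc of $\alpha$ between consecutive points of $\alpha\cap\beta$. Just to one side of it, $\beta$ consists of two parallel strands with the same direction. Replace them by two crossing strands. This gives simple closed curves $c,\beta'\subset F$ meeting once, whose oriented smoothing is $\beta$. They meet $\alpha$ coherently in $n'$ and $n-n'$ points respectively, with $0<n'<n$. Up to isotopy, $\beta$ is the image of $\beta'$ under a Dehn twist along $c$, and it meets $c$ once.

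Consider surgeries on $c\times\{1/2\}$, framed by $F$. One of the two $\pm1$-surgeries replaces the block by $H(\alpha,\beta')$. The $0$-surgery replaces it by the two blocks $H(\alpha,c)$ and $H(c,\beta)$. The results $Y'$ and $Y''$ are necklaces of weights $m(n-n')/n$ and $mn'/n$. The surgery exact triangle \cite{OS1} and induction give
\[
\dim\HF(Y)\leq\dim\HF(Y')+\dim\HF(Y'')=9m.\qedhere
\]
\end{proof}

Let $W$ be the Coxeter group on $r_1,\dots,r_6$ in which $r_ir_j$ has order $3$ for $ij=12,34,56$, infinite order for $ij=23,45,61$, and order $2$ for the other pairs. It is the reflection group of a compact polyhedron $C\subset\Hy^3$, a \emph{Lambert cube}, whose pairs of opposite faces are $23$, $45$ and $61$. (Coordinates appear in Section \ref{examples}.)

\begin{prop}\label{cube}
There is a torsion-free orientation-preserving subgroup $\pi<W$ of index $24$ such that $Y=\Hy^3/\pi$ is an $L$-space.
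\end{prop}

\begin{proof}
Consider the flat torus
\[
T=\R^3/\{(i,j,l)\in\Z^3: i+j+l\equiv0\bmod 3\}.
\]
The three disjoint families of lines
\[
\{y\in\Z,\ z\in\tfrac12+\Z\},\quad\{z\in\Z,\ x\in\tfrac12+\Z\},\quad\{x\in\Z,\ y\in\tfrac12+\Z\}
\]
project to closed geodesics $K_x,K_y,K_z\subset T$, each of length $3$. Let $Y$ be the result of surgery on all three with their flat framings.

The fibers of $z:T\to\R/\Z$ are copies of $\R^2/\{i+j\equiv0\bmod3\}$, and $K_z$ meets each in three points. The curves $K_y$ and $K_x$ lie in the fibers at heights $0$ and $1/2$, and are framed by them. Their projections to a fiber avoid $K_z$ and meet coherently in three points. Surgery on a curve in a fiber, with this framing, amounts to cutting along the fiber, attaching a $2$-handle on each side, and regluing. So $Y$ is a necklace with two blocks of weight $3$, and is an $L$-space.

Folding along the planes on which a coordinate lies in $\frac12\Z$ is an orbifold covering $T\to[0,\frac12]^3$ of degree $24$. Number the faces
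\[
x=\tfrac12,\quad x=0,\quad y=\tfrac12,\quad y=0,\quad z=\tfrac12,\quad z=0
\]
by $1,\dots,6$. The three geodesics form the preimage of the edges $45$, $61$ and $23$. Remove neighborhoods of these edges and of their preimages. On each surgery solid torus $D^2\times S^1$, the mirrors cut $\partial D^2$ into six arcs and $S^1$ into four. The covering thus extends over $Y$ if we fill each groove with the product of a sector of angle $\pi/3$ and an interval. This deletes the edges $45$, $61$, $23$ and creates edges $12$, $34$, $56$ of angle $\pi/3$. The resulting orbifold is a ball with the faces and angles of $C$. Hence $Y$ is an orientable manifold covering the orbifold $C$ with degree $24$.
\end{proof}

From now on, $Y$ and $\pi$ are as in this proposition.

\begin{rmk}
The same surgery on $\R^3/\Z^3$ gives $S^3$, with the Borromean rings as cores. So $Y$ is the threefold cyclic branched cover of the Borromean rings. We will not use this description.
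\end{rmk}

\section{Reflection groups in quasi-arithmetic 4-manifolds}\label{closing}

Fix a totally real field $k\subset\R$, $k\neq\Q$, with ring of integers $\Ok$. A quadratic form $q$ on $k^5$ is \emph{admissible} if it has signature $(4,1)$ and $q^\sigma$ is positive definite for every other embedding $\sigma:k\to\R$. We write $b$ for the bilinear form with $b(v,v)=q(v)$, and identify $\Hy^4$ with a sheet of $q=-1$. All groups below are understood to preserve this sheet. For $q(v)>0$, let $H_v=v^\perp\cap\Hy^4$ and let $r_v$ be the reflection in $H_v$. The stabilizer of an $\Ok$-lattice in $k^5$ is a cocompact arithmetic lattice. A lattice contained in $O(q,k)$ is called \emph{quasi-arithmetic}.

We will use the following consequence of \cite{BHW}: geometrically finite subgroups of these arithmetic lattices are separable. In particular, if $\Gamma$ is such a lattice, $S<\Gamma$ is a hyperplane stabilizer acting cocompactly on its hyperplane, and $\Delta<S$ has finite index, then some finite-index subgroup of $\Gamma$ meets $S$ exactly in $\Delta$.

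\begin{definition}
A \emph{realization of $W$ over $k$} consists of an admissible form $q$ and vectors $v_1,\dots,v_6\in k^5$ of positive norm such that
\begin{align*}
q(v_i)=q(v_j)&=-2b(v_i,v_j)&&\text{for }ij=12,34,56,\\
b(v_i,v_j)&<-\sqrt{q(v_i)q(v_j)}&&\text{for }ij=23,45,61,
\end{align*}
and $b(v_i,v_j)=0$ for the other pairs.
\end{definition}

By \cite{Vin}, for a suitable choice of sheet, $P=\{x\in\Hy^4:b(v_i,x)\leq0\text{ for all }i\}$ is a Coxeter polyhedron with six facets. So $r_i\mapsto r_{v_i}$ identifies $W$ with a discrete group having fundamental domain $P$. We call the realization \emph{good} if
\begin{enumerate}
\item[(G1)] there is a $\pi$-invariant smoothly embedded hypersurface $\tilde Y\subset\Hy^4$ with $\tilde Y/\pi\cong Y$;
\item[(G2)] the closure of $P$ contains a neighborhood of some point $\xi$ at infinity.
\end{enumerate}

The idea of the next theorem is to cut a deep congruence manifold along prescribed hyperplanes and reflect. It comes from the inbreeding construction of Agol \cite{Ago1}, developed in \cite{BT,BHW,Tho}, and the congruence argument goes back to Millson \cite{Mil}. We give a full proof because our hyperplanes intersect.

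\begin{theorem}\label{embedding}
Given a good realization, there is a torsion-free cocompact lattice $\Lambda$ with $\pi<\Lambda<SO(q,k)$ such that $Y$ embeds as a non-separating hypersurface in $X=\Hy^4/\Lambda$. If $W$ preserves an $\Ok$-lattice containing the $v_i$, then $\Lambda$ can be chosen arithmetic.
\end{theorem}

\begin{proof}
Let $\Phi$ be the set of eighteen vectors $\pm v_i,\pm v_j,\pm(v_i+v_j)$ for $ij=12,34,56$. It is a union of three root systems of type $A_2$. Two roots from different systems have product $0$ or $\pm b(v_i,v_j)$, where $ij$ is the pair among $23,45,61$ linking these systems. Their hyperplanes are therefore orthogonal or ultraparallel.

Since $[W:\pi]<\infty$, there is a closed ball $B_0$ with $\tilde Y\subset W\cdot(P\cap B_0)$. We take it large enough that its interior meets every facet of $P$. Let $B$ be a closed ball containing $B_0$ in its interior.

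\smallskip\noindent\emph{The arrangement.}
Fix an $\Ok$-lattice $L\supset\Phi$. For a large integer $N$, set
\[
\Phi_N=\{v\in L: v\equiv a\bmod NL\text{ and }q(v)=q(a)\text{ for some }a\in\Phi\}.
\]
The root $a=a(v)$ is unique, and we call it the \emph{type} of $v$. Let $\Gamma$ be any finite-index subgroup of the level $N$ congruence subgroup $\Gamma(N)<SO(L)$. It preserves $\Phi_N$ and the types. For all large $N$ the following hold.
\begin{enumerate}
\item $\Gamma$ is torsion-free, and $\gamma B\cap B=\emptyset$ for $1\neq\gamma\in\Gamma$.
\item The hyperplanes $H_v$, $v\in\Phi_N$, form a locally finite family, and $H_v$ meets $B$ only if $v\in\Phi$.
\item If $v,v'\in\Phi_N$ and $H_v\cap H_{v'}\neq\emptyset$, then $b(v,v')=b(a(v),a(v'))$.
\end{enumerate}
The first is standard. For the second, vectors of fixed positive norm whose hyperplanes meet a fixed compact set are bounded at every real place, so only finitely many lie in $L$. For the third, the Cauchy-Schwarz inequality bounds $b(v,v')$ at every real place, independently of $N$; at the identity place this uses $H_v\cap H_{v'}\neq\emptyset$. The difference $b(v,v')-b(a(v),a(v'))$ is then bounded at every place and lies in $N$ times a fixed fractional ideal, so it is zero.

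It follows that $H_v=H_{v'}$ only if $v'=\pm v$. If two distinct hyperplanes meet, then either they are orthogonal or their types lie in the same $A_2$ system. In the second case, if $b(v,v')>0$, then $v-v'\in\Phi_N$.

Let $Q$ be the closed chamber of this arrangement with $Q\cap B=P\cap B$; it exists by (2), because no $H_a$ with $a\in\Phi$ meets the interior of $P$. Let $v,v'\in\Phi_N$ be the outward normals of adjacent facets of $Q$. If $b(v,v')>0$, the hyperplane $H_{v-v'}$ would bisect the dihedral angle, which is impossible. So all dihedral angles of $Q$ are $\pi/2$ or $\pi/3$. The group $R$ generated by the reflections in its facets contains $W$, has the usual Coxeter presentation, and has $Q$ as a strict fundamental domain. The stabilizer in $R$ of a point of $Q$ is generated by the reflections in the facets through it.

\smallskip\noindent\emph{The lattice.}
The stabilizer $\Gamma_Q$ of $Q$ in $\Gamma$ acts cocompactly on $Q$, since $\Gamma$ is cocompact and the arrangement is locally finite. Hence $\Lambda_0=R\rtimes\Gamma_Q$ is a cocompact lattice in $O(q,k)$. Define $\phi:\Lambda_0\to W$ by sending $\Gamma_Q$ to the identity and each facet reflection $r_v$ to $r_{a(v)}$. By (3) this respects the Coxeter relations, and it is compatible with the action of $\Gamma_Q$, which preserves types. So $\phi$ is a retraction onto $W$, and it preserves determinants. Set $\Lambda=\phi^{-1}(\pi)$.

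Suppose that $\rho\gamma$, with $\rho\in R$ and $\gamma\in\Gamma_Q$, sends $x\in Q$ to $x'\in Q$. Since $Q$ is a strict fundamental domain for $R$, we have
\begin{equation}\label{strict}
\gamma x=x'\quad\text{and}\quad\rho x'=x'.
\end{equation}
Taking $x=x'$ and using (1), we see that the stabilizer of $x$ in $\Lambda_0$ is generated by the reflections in the facets through $x$. The normals of these facets have the same positive definite Gram matrix as their types, so $\phi$ is injective on this stabilizer. Every finite subgroup of $\Lambda_0$ is conjugate into such a stabilizer. As $\pi$ is torsion-free, so is $\Lambda$.

\smallskip\noindent\emph{The hypersurface.}
Suppose that $g\in\Lambda$ sends $wx\in\tilde Y$ to $w'x'\in\tilde Y$, where $w,w'\in W$ and $x,x'\in P\cap B_0$. Write $w'^{-1}gw=\rho\gamma$. Then \eqref{strict} and (1) give $\gamma=1$. By (2), the facets of $Q$ through $x'$ are facets of $P$ near $x'$, so $\rho\in W$. Thus $g\in W\cap\Lambda=\pi$, and $Y$ embeds in $X$. Both manifolds are aspherical and $\Lambda$ retracts onto $\pi$. Hence $[Y]\neq0$ in $H_3(X;\Z)$, and $Y$ does not separate.

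Finally, if $W$ preserves $L$ and $N$ is sufficiently divisible, then $r_v-r_{a(v)}$ maps $L$ into $L$ for every $v\in\Phi_N$. In that case $\Lambda_0<O(L)$, so $\Lambda$ is arithmetic.
\end{proof}

The following addendum will be used for Theorem \ref{graft}.

\begin{prop}\label{addendum}
In Theorem \ref{embedding}, suppose that $q\cong f\oplus\langle c\rangle$ with $c$ totally positive. Let $Z_1$ be a closed orientable hyperbolic $3$-manifold whose group is commensurable with $SO(f,\Ok)$. Then $X$ can be chosen to contain a two-sided totally geodesic hypersurface $Z$ which is disjoint from $Y$ and finitely covers $Z_1$.
\end{prop}

\begin{proof}
Choose $e\in k^5$ with $e^\perp\cong f$. As $SO(q,k)$ is dense in $SO(q,\R)$, we may assume that $H_e$ lies in a small neighborhood of the point $\xi$ in (G2). Then $H_e$ lies in the interior of $P$, misses $B_0$, and is ultraparallel to every $H_a$, $a\in\Phi$. Choose $B$ meeting $H_e$ and $L$ containing $e$.

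For large $N$, the arguments for (2) and (3) apply also to the vectors $\gamma e$, $\gamma\in\Gamma$. They show that $H_e$ meets no $H_v$ with $v\in\Phi_N$, and that $H_{\gamma e}$ meets $H_e\cup B$ only if $\gamma e=e$. In particular $H_e$ lies in the interior of $Q$. Let $\Delta$ be the intersection of $\pi_1(Z_1)$ with the stabilizer of $e$ in $\Gamma(N)$. It has finite index in both, and by separability we can choose $\Gamma$ so that the stabilizer of $e$ in $\Gamma$ is $\Delta$.

An element of $\Lambda_0$ moving $H_e$ to meet itself lies in $\Gamma_Q$, hence in $\Delta$. Also $\Delta<\Gamma_Q<\Lambda$. So $Z=H_e/\Delta$ embeds in $X$, and it is two-sided. By \eqref{strict}, no point of $P\cap B_0$ is $\Lambda_0$-equivalent to a point of $H_e$. Hence $Z$ misses $Y$.
\end{proof}

\section{Examples}\label{examples}

Reflection groups of polyhedra in $\Hy^3$ are known to deform in $\Hy^4$; see for instance \cite{Kap}. What matters here is that one family of deformations of $W$ is rational over $\Q$. For a parameter $s$, set
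\[
u=6-\frac3{s+2},\qquad \delta=\frac{4(3+s-s^2)}{s^2-4},
\]
so that
\begin{equation}\label{ident}
\frac1{2+s}+\frac u3=2,\qquad\frac1{2-s}+u+\delta=2.
\end{equation}
Consider the form
\[
q_s=(2+s)x_1^2+3u\,x_2^2+(2-s)x_3^2+u\,x_4^2+\delta\,x_5^2
\]
and the vectors
\begin{align*}
v_1&=(1,0,1,0,0),& v_6&=(-1,0,1,0,0),\\
v_2&=\left(\tfrac{-1}{2+s},-\tfrac13,\tfrac{-1}{2-s},-1,1\right),& v_5&=\left(\tfrac1{2+s},\tfrac13,\tfrac{-1}{2-s},-1,1\right),\\
v_3&=(0,1,0,1,0),& v_4&=(0,-1,0,1,0).
\end{align*}
Using \eqref{ident}, their Gram matrix is
\begin{equation}\label{gram}
2\begin{pmatrix}
2&-1&0&0&0&-s\\
-1&2&-u&0&0&0\\
0&-u&2u&-u&0&0\\
0&0&-u&2u&-u&0\\
0&0&0&-u&2&-1\\
-s&0&0&0&-1&2
\end{pmatrix}.
\end{equation}
Let $s_\pm=(1\pm\sqrt{13})/2$ be the zeros of $\delta$. From the signs of the coefficients:
\begin{itemize}
\item for $2<s<s_+$, the form $q_s$ has signature $(4,1)$;
\item for $-3/2<s<s_-$, the form $q_s$ is positive definite.
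\end{itemize}
For $2<s\leq s_+$ we have $u>4$, so \eqref{gram} satisfies the conditions in the definition of a realization.

Rescale the coordinates by the square roots of the absolute values of the coefficients of $q_s$. The $v_i$ become vectors of a fixed $\R^{4,1}$, depending continuously on $s\in(2,s_+]$, and they define representations $\rho_s$ of $W$. At $s=s_+$ they span a copy of $\R^{3,1}$. The positive definite principal submatrices of \eqref{gram} are those containing none of the pairs $23,45,61$. So by \cite{Vin}, at $s_+$ the vectors bound the compact cube $C\subset\Hy^3$.

\begin{lemma}\label{good}
There is $s_1\in(2,s_+)$ such that $\rho_s$ satisfies \textup{(G1)} and \textup{(G2)} for $s_1<s\leq s_+$.
\end{lemma}

\begin{proof}
At $s_+$, let $\xi$ be an endpoint of the geodesic orthogonal to $\Hy^3$ through an interior point of $C$. Then $b(v_i,\xi)<0$ for all $i$. These inequalities persist for nearby $s$, which gives (G2).

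Choose a smooth compactly supported function $\eta\geq0$ on $\Hy^3$ whose $\pi$-translates sum to $1$. Let $F_s(x)\in\Hy^4$ be the normalization of the timelike vector
\[
\sum_{\gamma\in\pi}\eta\big(\rho_{s_+}(\gamma)^{-1}x\big)\,\rho_s(\gamma)\rho_{s_+}(\gamma)^{-1}x .
\]
The map $F_s:\Hy^3\to\Hy^4$ is $\rho_s$-equivariant. As $s\to s_+$, it converges smoothly on compact sets to the inclusion. By cocompactness, for $s$ near $s_+$ it is a complete immersion with principal curvatures of absolute value at most $1/2$. Its intrinsic geodesics have curvature at most $1/2$ in $\Hy^4$, so they are embedded uniform quasi-geodesics. Thus $F_s$ is a proper embedding, which gives (G1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p$ be a rational prime and $\mathfrak p$ a prime of $k$ above it. By weak approximation there is $s\in k$ with negative valuation at $\mathfrak p$ such that
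\[
s_1<s<s_+,\qquad -3/2<\sigma(s)<s_-\quad\text{for all }\sigma\neq\mathrm{id}.
\]
Then $q_s$ is admissible, and we have a good realization over $k$. Theorem \ref{embedding} and Corollary \ref{cross} provide a cocompact lattice $\Lambda'<SO(q_s,k)$, of index two in $\Lambda$, such that $\Hy^4/\Lambda'$ has vanishing Seiberg-Witten invariants for both orientations.

The trace field $k'$ of $\Lambda'$ is contained in $k$. If $k'\neq k$, some embedding $\sigma\neq\mathrm{id}$ of $k$ fixes $k'$. Since $\sigma(\Lambda')$ lies in a compact group, the adjoint traces of $\Lambda'$ would be bounded. This is absurd, as $\Lambda'$ contains loxodromic elements. So $k'=k$.

Consider the set of rational primes at which some eigenvalue of some element of $\Lambda'$ is not integral. It is a commensurability invariant, and it is finite because $\Lambda'$ is finitely generated. The element $r_1r_6$ has eigenvalues $t^{\pm1}$ with $t+t^{-1}=s^2-2$, and some power of it lies in $\Lambda'$. So this set contains $p$. Varying $p$ gives infinitely many commensurability classes.

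Now let $k=\Q(\sqrt{13})$ and $s=s_+$, so that $u=3+s$. Let $f$ be the sum of the first four terms of $q_s$. It has signature $(3,1)$, and its Galois conjugate is positive definite. For a totally positive $d\in k$, take $q=f\oplus\langle d\rangle$, and replace the last coordinate of $v_2$ and $v_5$ by $0$. The Gram matrix is still \eqref{gram}, so this is a good realization. The numbers $2b(v_i,v_j)/q(v_j)$ lie in $\{2,0,-1,-s,-u\}\subset\Ok$. Hence $W$ preserves the lattice spanned by the $v_i$ and $(0,0,0,0,1)$, and $\Lambda$ can be chosen arithmetic.

If the lattices for $d$ and $d'$ are commensurable, then their forms are similar \cite[\S2.6]{GPS}. Comparing determinants and cancelling, we get $df\cong d'f$. So the Hilbert symbols $(d,\det f)_{\mathfrak p}$ and $(d',\det f)_{\mathfrak p}$ agree at every prime. Infinitely many primes are inert in $k(\sqrt{\det f})$, and the symbol is $-1$ at such a prime whenever $d$ has odd valuation there. So again there are infinitely many classes.
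\end{proof}

Theorem \ref{graft} is proved by interbreeding, as in \cite{GPS}. For this we need two arbitrary admissible forms to share a hypersurface.

\begin{lemma}\label{forms}
Let $q,q'$ be admissible forms over $k$. There are a quaternary form $f$ and totally positive $c,c'\in k$ such that $q\cong f\oplus\langle c\rangle$ and $q'$ is similar to $f\oplus\langle c'\rangle$.
\end{lemma}

\begin{proof}
Scale $q'$ by the totally positive number $\det q\det q'$, so that the determinants agree modulo squares. The Hasse invariants then differ on a finite set $S$ of finite places, of even cardinality. Choose a totally positive $c$ such that $D=c\det q$ is a non-square at each place of $S$. By the Hasse-Minkowski theorem, $q\cong f\oplus\langle c\rangle$ and $q'\cong f'\oplus\langle c\rangle$. The forms $f,f'$ have determinant $D$ and the same signatures, and their Hasse invariants differ exactly on $S$.

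By \cite[71:19]{OM} there is $t\in k^\times$ such that $(t,D)=-1$ exactly on $S$. It is positive at the identity place, where $D<0$. At the other real places $D>0$, so after multiplying by a norm from $k(\sqrt D)$ we may assume that $t$ is totally positive. Scaling $f$ by $t$ multiplies its Hasse invariants by $(t,D)$. Hence $tf\cong f'$, and we take $c'=c/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graft}]
Arithmetic hyperbolic $4$-manifolds come from quadratic forms. So $\pi_1(M)$ is commensurable, up to conjugacy, with $SO(q',\Ok)$ for an admissible $q'$, and $k\neq\Q$ because $M$ is closed. Choose a good realization $q=q_s$ over $k$ as above, and let $f$ be given by Lemma \ref{forms}. A finite cover $M_1$ of $M$ contains an embedded orientable totally geodesic hypersurface $Z_1$ whose group is commensurable with $SO(f,\Ok)$. By \cite[Theorem 2]{Ber}, after a further finite cover we may assume that $Z_1$ is non-separating.

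Proposition \ref{addendum} gives a closed manifold $X_2$ containing a non-separating copy of $Y$ and, disjoint from it, a finite cover $Z$ of $Z_1$. By separability, there is a finite cover $M_2\to M_1$ in which a component of the preimage of $Z_1$ is isometric to $Z$. This component is non-separating, since its class maps to a nonzero multiple of $[Z_1]$ in $H_3(M_1;\Q)$. Let $M'$ be the $n$-fold cyclic cover of $M_2$ dual to it, and denote one lift of it again by $Z$.

Cut $X_2$ along $Z$ and insert $M'$ cut along $Z$, respecting orientations. The result $X_1$ is a closed hyperbolic manifold. The hypersurface $Y$ is still non-separating in $X_1$, and its neighborhood is unchanged. Apply Corollary \ref{cross} to $X_1$ and $X_2$. The resulting manifold $X$ has vanishing invariants, contains $M'\setminus Z$, and has volume $\vol(M')+2\vol(X_2)$. It remains to take $n$ large.
\end{proof}

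\section{Conclusion}\label{conclusion}

If the classes coming from $H_1$ are left out, arithmetic examples exist over infinitely many fields. The reason is the parity phenomenon noted for the Davis manifold in \cite{AL,LM1}.

\begin{prop}\label{parity}
For every prime $p\equiv5\bmod8$ there is a tower of closed congruence hyperbolic $4$-manifolds over $\Q(\sqrt p)$, with injectivity radius tending to infinity, in which every Seiberg-Witten moduli space has odd expected dimension. In particular, the invariants obtained by evaluating powers of $U$ vanish.
\end{prop}

\begin{proof}
Let $k=\Q(\sqrt p)$. Take the norm form of the quaternion algebra ramified exactly at the two real places, and add one coefficient so as to obtain an admissible form $q$. Then $\mathrm{Spin}(q)$ is split at every finite place. By Prasad's volume formula \cite{Pra} (see also \cite{Bel}), an arithmetic subgroup of $\mathrm{Spin}(q)$ defined by hyperspecial subgroups at all finite places has Euler characteristic $\zeta_k(-1)\zeta_k(-3)/8$. For large $n$, its principal congruence subgroup of level $(\sqrt p)^n$ is torsion-free, and defines a manifold $X_n$ with
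\[
\chi(X_n)=\tfrac18\,\zeta_k(-1)\zeta_k(-3)\,p^{10n-6}(p^2-1)(p^4-1).
\]
These subgroups are normal and have trivial intersection, so the injectivity radii tend to infinity.

Siegel's formulas \cite{Zag} state that
\[
\zeta_k(-1)=\frac1{60}\sum_j\sigma_1\Big(\frac{p-j^2}4\Big),\qquad\zeta_k(-3)=\frac1{120}\sum_j\sigma_3\Big(\frac{p-j^2}4\Big),
\]
where $j$ runs over the odd integers with $j^2<p$, and $\sigma_i$ is the sum of the $i$th powers of the divisors. The arguments $(p-j^2)/4$ are odd, so a term is odd exactly when its argument is a square. This happens for exactly one pair $\pm j$, by uniqueness in the two-squares theorem. Both sums are therefore $2$ modulo $4$, and the $2$-adic valuation of $\chi(X_n)$ is $-3-1-2+3+4=1$. The signature vanishes, so $c_1^2\equiv0\bmod8$ for every spin$^c$ structure, and $(c_1^2-2\chi)/4$ is odd.
\end{proof}

We end with three questions that our arguments leave open.
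\begin{enumerate}
\item Does every commensurability class of closed arithmetic hyperbolic $4$-manifolds contain a manifold with vanishing Seiberg-Witten invariants?
\item Does $SO(q,k)$ contain the fundamental group of such a manifold, not necessarily arithmetic, for every admissible $q$? Theorem \ref{main} reaches every field, but only special forms.
\item Do the invariants involving $H_1$ vanish for the manifolds of Proposition \ref{parity}?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ago1} I. Agol, \emph{Systoles of hyperbolic 4-manifolds}, arXiv:math/0612290.

\bibitem{Ago2} I. Agol, \emph{Chainmail links and L-spaces}, arXiv:2306.10918.

\bibitem{AL} I. Agol and F. Lin, \emph{Hyperbolic four-manifolds with vanishing Seiberg-Witten invariants}, in Characters in low-dimensional topology, Contemp. Math. 760, Amer. Math. Soc., 2020; arXiv:1812.06536.

\bibitem{BFS} L. Battista, L. Ferrari and D. Santoro, \emph{Dodecahedral L-spaces and hyperbolic 4-manifolds}, arXiv:2208.01542.

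\bibitem{Bel} M. Belolipetsky, \emph{On volumes of arithmetic quotients of $SO(1,n)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004), 749--770.

\bibitem{BT} M. Belolipetsky and S. Thomson, \emph{Systoles of hyperbolic manifolds}, Algebr. Geom. Topol. 11 (2011), 1455--1469.

\bibitem{Ber} N. Bergeron, \emph{Premier nombre de Betti et spectre du laplacien de certaines vari\'et\'es hyperboliques}, Enseign. Math. 46 (2000), 109--137.

\bibitem{BHW} N. Bergeron, F. Haglund and D. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. 83 (2011), 431--448.

\bibitem{BGW} S. Boyer, C. McA. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013), 1213--1245.

\bibitem{GPS} M. Gromov and I. Piatetski-Shapiro, \emph{Non-arithmetic groups in Lobachevsky spaces}, Publ. Math. IH\'ES 66 (1988), 93--103.

\bibitem{Kap} M. Kapovich, \emph{Deformations of representations of discrete subgroups of $SO(3,1)$}, Math. Ann. 299 (1994), 341--354.

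\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge Univ. Press, 2007.

\bibitem{KLT} \c{C}. Kutluhan, Y.-J. Lee and C. H. Taubes, \emph{HF${}={}$HM, I--V}, Geom. Topol. 24 (2020).

\bibitem{LeB} C. LeBrun, \emph{Hyperbolic manifolds, harmonic forms, and Seiberg-Witten invariants}, Geom. Dedicata 91 (2002), 137--154.

\bibitem{LM1} F. Lin and B. Martelli, \emph{Adjunction inequalities and the Davis hyperbolic four-manifold}, arXiv:2503.08536.

\bibitem{LM2} F. Lin and B. Martelli, \emph{Symplectic four-manifolds and hyperbolic $\pi$-orbifolds}, arXiv:2610.15698.

\bibitem{Mil} J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. 104 (1976), 235--247.

\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004), 1159--1245.

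\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005), 1--33.

\bibitem{Pra} G. Prasad, \emph{Volumes of $S$-arithmetic quotients of semi-simple groups}, Publ. Math. IH\'ES 69 (1989), 91--117.

\bibitem{Tho} S. Thomson, \emph{Quasi-arithmeticity of lattices in $PO(n,1)$}, arXiv:1412.4961.

\bibitem{Vin} E. B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys 40 (1985), 31--75.

\bibitem{Zag} D. Zagier, \emph{On the values at negative integers of the zeta-function of a real quadratic field}, Enseign. Math. 22 (1976), 55--95.

\bibitem{Zha} K. Zhang, \emph{Counting hyperbolic 4-manifolds with vanishing Seiberg-Witten invariants}, arXiv:2508.13464.

\end{thebibliography}

\end{document}
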